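# Soundness of the Dynamic Logic of Communicating Hybrid Programs by Idempotent Guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained soundness proof for the calculus of $\mathsf{dL}_{\mathrm{CHP}}$, the dynamic logic of communicating hybrid programs of Brieger, Mitsch, and Platzer. Along a run, the two clauses that define the assumption-commitment modality collapse into one composition of Boolean functions $b\mapsto C\wedge(A\to b)$. These functions are idempotent, which proves the axioms for sequential and for parallel composition. They are also monotone, which discharges mutual assumptions. One lemma on replaying runs replaces the separate bound effect and coincidence properties of programs. Three corner cases about global time, in which the literal original statement fails, are identified and repaired.

## 1 Introduction

Parallel hybrid systems combine discrete control, differential equations, and communication in a shared global time. The logic $\mathsf{dL}_{\mathrm{CHP}}$ [3] verifies them compositionally by adding assumption-commitment (ac) reasoning [7,11] to differential dynamic logic $\mathsf{dL}$ [8]. The main theorem of [3] is that its calculus is sound.

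The axioms are simple, but their soundness proof is not. It rests on nine lemmas and two propositions, and its length has two causes. First, the ac-box $[\alpha]_{\{A,C\}}\psi$ has one clause for the commitment and one for the postcondition, which assume $A$ on different sets of prefixes. Arguments therefore split by clause, by direction, and by the position where a run stops. Second, the side conditions are justified by a simultaneous induction over programs and formulas.

The contribution of this paper is a proof that avoids both. The idea is to read an ac-box along a run with $n$ events as the single expression

$$C_0\wedge\Big(A_0\to C_1\wedge\big(A_1\to\cdots C_n\wedge(A_n\to\psi)\cdots\big)\Big),$$

where index $i$ means evaluation after $i$ events. Repeating a layer $C_i\wedge(A_i\to\cdot)$ does not change its value. Sequential composition repeats the layer at which one program hands over to the next. Parallel composition repeats a layer whenever the other program communicates privately. Both axioms thus hold for the same reason.

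In summary, all eighteen axioms and both rules of [3, Fig. 4] are proved from the definitions, for arbitrarily nested programs and formulas. No lemma of [3] is assumed, nor is soundness of $\mathsf{dL}$. Beyond elementary first-order logic, the only external fact is uniqueness of solutions of polynomial differential equations.

## 2 Dynamic Logic of Communicating Hybrid Programs

This section recalls the logic from [3]. Remark 1 lists the three repairs.

### 2.1 Syntax

There are real variables $x,y,t\in V_{\mathbb R}$, integer variables $n$, trace variables $h\in V_{\mathcal T}$, and channels $ch\in\Omega$. The global time is $\mu\in V_{\mathbb R}$. Throughout, $\theta$ is a rational polynomial in real variables, $\chi$ is a formula of first-order real arithmetic, $q\in\mathbb Q$, and $Y\subseteq\Omega$.

**Definition 1 (Terms, programs, formulas).** Terms $e$ are real, integer, channel, or trace terms, given by the first four lines. The variable $z$ has any sort, and $\sim$ is $=$, $\ge$, or the prefix relation $\preceq$.

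$$\begin{aligned}
\eta&::=x\mid q\mid\eta+\eta\mid\eta\cdot\eta\mid\mathrm{val}(te[ie])\mid\mathrm{time}(te[ie])\\
ie&::=n\mid0\mid1\mid ie+ie\mid\lvert te\rvert\\
ce&::=ch\mid\mathrm{chan}(te[ie])\\
te&::=h\mid\epsilon\mid\langle ch,\theta_1,\theta_2\rangle\mid te\cdot te\mid te{\downarrow}Y\\
\alpha,\beta&::=x:=\theta\mid x:=*\mid{?\chi}\mid x'=\theta\,\&\,\chi\mid ch(h)!\theta\mid ch(h)?x\\
&\qquad\mid\alpha;\beta\mid\alpha\cup\beta\mid\alpha^*\mid\alpha\parallel\beta\\
\varphi,\psi,A,C&::=e_1\sim e_2\mid\neg\varphi\mid\varphi\wedge\psi\mid\forall z\,\varphi\mid[\alpha]\psi\mid[\alpha]_{\{A,C\}}\psi
\end{aligned}$$

The other connectives, $\exists$, truth $\mathsf T$, and falsity $\mathsf F$ are abbreviations. In assignments and differential equations, $x$ may be a vector. A differential equation that lists $\mu$ gives it the right-hand side $1$. Set $\alpha^0\equiv{?\mathsf T}$ and $\alpha^{n+1}\equiv\alpha;\alpha^n$.

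Appendix B defines free variables $\mathrm{FV}$, bound variables $\mathrm{BV}$, must-bound variables $\mathrm{MBV}$, and channels $\mathrm{CN}$. All expressions, including axiom instances, must be *well-formed*:

- In $\alpha\parallel\beta$, we need $\mathrm{BV}(\alpha)\cap\mathrm{BV}(\beta)\subseteq\{\mu\}\cup V_{\mathcal T}$. This condition from [4] admits more programs than [3].
- In $[\alpha]_{\{A,C\}}\psi$, we need $(\mathrm{FV}(A)\cup\mathrm{FV}(C))\cap\mathrm{BV}(\alpha)\subseteq V_{\mathcal T}$.

### 2.2 Semantics

A *trace* is a finite sequence of events $\langle ch,a,s\rangle$ with real value $a$ and real timestamp $s$. It is *chronological* if its timestamps never decrease. Programs emit *recorded* traces $\tau,\sigma$, whose events $\langle h,ch,a,s\rangle$ also name a recorder $h$. The projection $\tau{\downarrow}Y$ keeps the events on channels in $Y$, and $\tau{\downarrow}\alpha$ means $\tau{\downarrow}\mathrm{CN}(\alpha)$.

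A *state* $v$ gives each variable a value of its sort. The state $v_z^d$ changes $z$ to $d$. The state $v\cdot\tau$ appends each event of $\tau$ to the value of its recorder. Terms have their evident values $⟦e⟧v$, with fixed defaults for access out of range.

A *run* from $v$ is a pair $(\tau,w)$ of a recorded trace and either a final state or $\bot$. It is *finished* if $w\ne\bot$.

**Definition 2 (Program semantics).** The set $⟦\alpha⟧v$ of runs of an atomic program contains the finished runs below, the run $(\tau,\bot)$ for each of their traces $\tau$, and $(\epsilon,\bot)$.

| Program | Finished runs from $v$ |
|---|---|
| $x:=\theta$ | $(\epsilon,v_x^{a})$ for $a=⟦\theta⟧v$ |
| $x:=*$ | $(\epsilon,v_x^a)$ for every $a$ |
| $?\chi$ | $(\epsilon,v)$ if $\chi$ holds in $v$ |
| $x'=\theta\,\&\,\chi$ | $(\epsilon,f(r))$ for each solution $f$ of $\mu'=1,x'=\theta$ on some $[0,r]$ that starts in $v$, changes only $x,\mu$, and stays in $\chi$ |
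| $ch(h)!\theta$ | $(\langle h,ch,⟦\theta⟧v,v(\mu)\rangle,v)$ |
| $ch(h)?x$ | $(\langle h,ch,a,v(\mu)\rangle,v_x^a)$ for every $a$ |

For compound programs, $⟦\alpha\cup\beta⟧v=⟦\alpha⟧v\cup⟦\beta⟧v$, and $⟦\alpha^*⟧v=\bigcup_n⟦\alpha^n⟧v$, and

$$\begin{aligned}⟦\alpha;\beta⟧v={}&\{(\tau,\bot)\mid(\tau,u)\in⟦\alpha⟧v\}\\&\cup\{(\tau\sigma,w)\mid(\tau,u)\in⟦\alpha⟧v,\ u\neq\bot,\ (\sigma,w)\in⟦\beta⟧u\}.\end{aligned}$$

Finally, $⟦\alpha\parallel\beta⟧v$ consists of all $(\tau,w_\alpha\oplus w_\beta)$ such that

- $\tau$ is chronological and $\tau=\tau{\downarrow}(\alpha\parallel\beta)$,
- $(\tau{\downarrow}\alpha,w_\alpha)\in⟦\alpha⟧v$ and $(\tau{\downarrow}\beta,w_\beta)\in⟦\beta⟧v$,
- $w_\alpha(\mu)=w_\beta(\mu)$ if both of these runs are finished.

The merge $w_\alpha\oplus w_\beta$ is $\bot$ if either argument is. Otherwise, it is $w_\alpha$ on $\mathrm{BV}(\alpha)$ and $w_\beta$ elsewhere.

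**Definition 3 (Formula semantics).** Write $⟦\varphi⟧v\in\{0,1\}$ for the truth value of $\varphi$ in $v$. First-order constructs have their usual meaning. The box $[\alpha]\psi$ holds in $v$ if $\psi$ holds in $w\cdot\tau$ for all finished $(\tau,w)\in⟦\alpha⟧v$. The ac-box $[\alpha]_{\{A,C\}}\psi$ holds in $v$ if every $(\tau,w)\in⟦\alpha⟧v$ satisfies:

- **(commit)** If $A$ holds in $v\cdot\tau'$ for all proper prefixes $\tau'$ of $\tau$, then $C$ holds in $v\cdot\tau$.
- **(post)** If $A$ holds in $v\cdot\tau'$ for all prefixes $\tau'$ of $\tau$ and $w\ne\bot$, then $\psi$ holds in $w\cdot\tau$.

**Unfinished Runs.** The first of three basic lemmas is proved in Appendix A.

**Lemma 1 (Prefixes).** *Always $(\epsilon,\bot)\in⟦\alpha⟧v$. If $(\tau,w)\in⟦\alpha⟧v$, then $\tau=\tau{\downarrow}\alpha$, and $(\tau',\bot)\in⟦\alpha⟧v$ for all $\tau'\preceq\tau$.*

To avoid case distinctions, extend the notation to $\bot$ by

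$$\bot\cdot\tau=\bot,\qquad⟦\varphi⟧\bot=1,\qquad⟦\alpha⟧\bot=\{(\epsilon,\bot)\}$$

for all $\tau,\varphi,\alpha$. Then $⟦[\alpha]\psi⟧v$ is the conjunction of $⟦\psi⟧(w\cdot\tau)$ over *all* runs. By Lemma 1,

$$⟦\alpha;\beta⟧v=\{(\tau\sigma,w)\mid(\tau,u)\in⟦\alpha⟧v,\ (\sigma,w)\in⟦\beta⟧u\}.\tag{1}$$

This is relational composition with concatenated labels, so it is associative and distributes over unions. By Lemma 1 again, $\alpha^0$ is its unit.

**Dependence on Variables.** An *update* $\delta$ is a partial map from $V_{\mathbb R}$ to $\mathbb R$, or $\bot$. Let $v\delta$ be $v$ overwritten by $\delta$, with $v\delta=\bot$ for $\delta=\bot$. Write $v\approx_{X,Y}\tilde v$ if the states agree on the real and integer variables in $X$, and $v(h){\downarrow}Y=\tilde v(h){\downarrow}Y$ for the trace variables $h\in X$. Appendix B proves the other two basic lemmas.

**Lemma 2 (Replay).** *Each run of $\alpha$ from a state $v$ has the form $(\tau,v\delta)$ for an update $\delta$ such that*

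1. *$\mathrm{MBV}(\alpha)\cap V_{\mathbb R}\subseteq\operatorname{dom}\delta\subseteq\mathrm{BV}(\alpha)$ if $\delta\neq\bot$, and*
2. *$(\tau,\tilde v\delta)\in⟦\alpha⟧\tilde v$ whenever $\tilde v$ agrees with $v$ on $\mathrm{FV}(\alpha)\cap V_{\mathbb R}$.*

**Lemma 3 (Coincidence).** *Let $e$ be a term or formula with $\mathrm{FV}(e)\subseteq X$ and $\mathrm{CN}(e)\subseteq Y$. If $v\approx_{X,Y}\tilde v$, then $⟦e⟧v=⟦e⟧\tilde v$.*

The states $u$ and $u\cdot\tau$ agree on all real variables, and $(u\cdot\tau)\delta=(u\delta)\cdot\tau$. Replaying in both directions therefore gives the following equation, which is trivial for $u=\bot$:

$$⟦\beta⟧(u\cdot\tau)=\{(\sigma,w\cdot\tau)\mid(\sigma,w)\in⟦\beta⟧u\}.\tag{2}$$

### 2.3 Calculus

Figure 1 shows the calculus of [3, Fig. 4], with the subscript $AC$ short for $\{A,C\}$.

$$\begin{array}{ll}
{[:=]}&[x:=\theta]\psi(x)\leftrightarrow\psi(\theta)\\
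{[{:}*]}&[x:=*]\psi\leftrightarrow\forall x\,\psi\\
{[?]}&[?\chi]\psi\leftrightarrow(\chi\to\psi)\\
{[\mu]}&[x'=\theta\,\&\,\chi]\psi\leftrightarrow[\mu'=1,x'=\theta\,\&\,\chi]\psi\\
{[']}&[x'=\theta(x)]\psi\leftrightarrow\forall t{\ge}0\,[x:=s(t)]\psi\quad(\mu\in x,\ t\text{ fresh})\\
{[!]}&[ch(h)!\theta]\psi(h)\leftrightarrow\forall h_0\,(h_0=h\cdot\langle ch,\theta,\mu\rangle\to\psi(h_0))\quad(h_0\text{ fresh})\\
\hline
{[\,]_{\mathsf T}}&[\alpha]\psi\leftrightarrow[\alpha]_{\{\mathsf T,\mathsf T\}}\psi\\
{[\,]\wedge}&[\alpha]_{\{A,C_1\wedge C_2\}}(\psi_1\wedge\psi_2)\leftrightarrow[\alpha]_{\{A,C_1\}}\psi_1\wedge[\alpha]_{\{A,C_2\}}\psi_2\\
\mathrm K&\forall K\wedge[\alpha]_{\{A_1\wedge A_2,C_1\wedge C_2\}}\psi\to[\alpha]_{\{A,C_1\wedge C_2\}}\psi\\
\mathrm W&[\alpha]_{AC}\psi\leftrightarrow C\wedge[\alpha]_{AC}(C\wedge(A\to\psi))\\
{[\epsilon]}&[\alpha]_{AC}\psi\leftrightarrow C\wedge(A\to[\alpha]\psi)\quad(\mathrm{CN}(\alpha)=\emptyset)\\
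{[!]_{AC}}&[ch(h)!\theta]_{AC}\psi\leftrightarrow C\wedge\big(A\to[ch(h)!\theta]\,(C\wedge(A\to\psi))\big)\\
{[ch?]}&[ch(h)?x]_{AC}\psi\leftrightarrow[x:=*]\,[ch(h)!x]_{AC}\psi\quad(x\not\equiv\mu)\\
{[\cup]}&[\alpha\cup\beta]_{AC}\psi\leftrightarrow[\alpha]_{AC}\psi\wedge[\beta]_{AC}\psi\\
{[;]}&[\alpha;\beta]_{AC}\psi\leftrightarrow[\alpha]_{AC}[\beta]_{AC}\psi\\
{[^*]}&[\alpha^*]_{AC}\psi\leftrightarrow[\alpha^0]_{AC}\psi\wedge[\alpha]_{AC}[\alpha^*]_{AC}\psi\\
\mathrm I&[\alpha^*]_{AC}\psi\leftrightarrow[\alpha^0]_{AC}\psi\wedge[\alpha^*]_{\{A,\mathsf T\}}(\psi\to[\alpha]_{AC}\psi)\\
{[\parallel]}&[\alpha]_{AC}\psi\to[\alpha\parallel\beta]_{AC}\psi\quad(\beta\text{ does not interfere})\\
\mathrm G&\text{from }C\wedge\psi\text{ infer }[\alpha]_{AC}\psi\\
\mathrm{Mon}&\text{from }A_2\to A_1,\ C_1\to C_2,\ \psi_1\to\psi_2\text{ infer }[\alpha]_{\{A_1,C_1\}}\psi_1\to[\alpha]_{\{A_2,C_2\}}\psi_2
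\end{array}$$

**Fig. 1.** Dynamic axioms (top), and ac-axioms and rules (bottom).

**Parallel Composition.** In K, the formula $\forall K$ is the universal closure of $K\equiv(A\wedge C_1\to A_2)\wedge(A\wedge C_2\to A_1)$. In $[\parallel]$, the program $\beta$ *does not interfere* if the instance is well-formed and

$$\begin{gathered}\mathrm{FV}(\psi)\cap\mathrm{BV}(\beta)\subseteq\{\mu\}\cup V_{\mathcal T},\\ (\mathrm{CN}(A)\cup\mathrm{CN}(C)\cup\mathrm{CN}(\psi))\cap\mathrm{CN}(\beta)\subseteq\mathrm{CN}(\alpha).\end{gathered}$$

**Atomic Programs.** In $[']$, the terms $s(t)$ satisfy $s(0)=x$ and $s'(t)=\theta(s(t))$. In $[!]$, the formula $\psi(h_0)$ renames $h$ to $h_0$, also where it is a recorder. In $[:=]$, the substitution must be admissible as in $\mathsf{dL}$ (see Appendix C).

**Theorem 1 (Soundness [3, Theorem 1]).** *Every instance of an axiom in Fig. 1 is valid, that is, true in all states, and both rules preserve validity.*

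*Remark 1 (Repairs).* The literal statement in [3] fails in three corner cases.

1. Traces in [3] are declared chronological, yet its semantics and proofs concatenate arbitrary traces. Here, trace variables range over all traces, and only the parallel operator tests chronology. If $\forall h_0$ ranged over chronological traces only, then $[!]$ would fail for $\psi\equiv\mathsf F$ whenever $h$ ends with a timestamp later than $\mu$.
2. Axiom $[ch?]$ needs $x\not\equiv\mu$. Take $x\equiv\mu$, $A\equiv C\equiv\mathsf T$, and $\psi\equiv(h=\langle ch,\mu,\mu\rangle)$. In a state with $h=\epsilon$, the right side is true and the left side is false.
3. Here, $\mu$ is free in a parallel composition that binds it. In [3], the formula $C\equiv[\mu:=0\parallel{?\mathsf T}]\mathsf F$ has no free variables, although it means $\mu\neq0$. Axiom W then fails for $[x'=1]_{\{\mathsf T,C\}}\mathsf T$ at $\mu=-1$.

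The first repair is the reading that the proof in [3] uses. The other two affect only programs that receive into $\mu$ or assign to it inside a parallel composition, and [3] declares such manual writes unintended. All other instances of the original calculus are covered unchanged.

## 3 Soundness by Idempotent Guards

This section proves Theorem 1 for the ac-axioms and rules. The six dynamic axioms are treated in Appendix C.

### 3.1 Guards and Monitors

**Definition 4 (Guard and monitor).** Fix $A$ and $C$. The *guard* at $u$ is the function on $\{0,1\}$ given by

$$g_u(b)=⟦C⟧u\wedge(⟦A⟧u\to b).$$

If $\tau$ has the prefixes $\epsilon=\tau_0\prec\dots\prec\tau_n=\tau$, then its *monitor* from $v$ is

$$M(v,\tau)=g_{v\cdot\tau_0}\circ g_{v\cdot\tau_1}\circ\dots\circ g_{v\cdot\tau_n}.$$

A guard is constant or the identity, and $g_\bot$ is the identity. Hence every monitor is constant or the identity, too. In particular, *guards and monitors are monotone and idempotent, and they commute with nonempty conjunctions*. Conjunctions over runs are nonempty by Lemma 1.

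**Lemma 4 (Normal form).** *For every state $v$, and for $v=\bot$,*

$$⟦[\alpha]_{AC}\psi⟧v=\bigwedge_{(\tau,w)\in⟦\alpha⟧v}M(v,\tau)\big(⟦\psi⟧(w\cdot\tau)\big).$$

*Proof.* For $v=\bot$, both sides are $1$. Otherwise, let $a_i$ and $c_i$ be the values of $A$ and $C$ in $v\cdot\tau_i$. Distributing implications over conjunctions gives

$$M(v,\tau)(b)=\bigwedge_{i=0}^n(a_0\wedge\dots\wedge a_{i-1}\to c_i)\ \wedge\ (a_0\wedge\dots\wedge a_n\to b).\tag{3}$$

For $b=⟦\psi⟧(w\cdot\tau)$, the last conjunct is (post) for $(\tau,w)$, and conjunct $n$ is (commit) for $(\tau,w)$. Each conjunct $i<n$ is (commit) for $(\tau_i,\bot)$, which is itself a run by Lemma 1. ∎

Call $M(v,\tau)(⟦\psi⟧(w\cdot\tau))$ the *contribution* of the run $(\tau,w)$.

**Lemma 5 (Repeated guards).** *Let $[\alpha]_{AC}\psi$ be well-formed and $v$ a state.*

1. *If $(\tau,u)\in⟦\alpha⟧v$, and $u\ne\bot$ or $\sigma=\epsilon$, then $M(v,\tau\sigma)=M(v,\tau)\circ M(u\cdot\tau,\sigma)$.*
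2. *If the projection $\tau{\downarrow}\alpha$ of a recorded trace $\tau$ drops no event on $\mathrm{CN}(A)\cup\mathrm{CN}(C)$, then $M(v,\tau)=M(v,\tau{\downarrow}\alpha)$.*

*Proof.* For item 1, the second factor is the identity if $u=\bot$. Otherwise, $u$ differs from $v$ only on real variables in $\mathrm{BV}(\alpha)$ by Lemma 2. These are not free in $A$ or $C$, so $M(u\cdot\tau,\sigma)=M(v\cdot\tau,\sigma)$ by Lemma 3. The right side is thus the left side with the idempotent guard $g_{v\cdot\tau}$ written twice.

For item 2, Lemma 3 gives $g_{v\cdot\tau_i}=g_{v\cdot(\tau_i\downarrow\alpha)}$ for each prefix $\tau_i$. The traces $\tau_i{\downarrow}\alpha$ list all prefixes of $\tau{\downarrow}\alpha$ in order, possibly with adjacent repetitions. Idempotence removes the repetitions. ∎

### 3.2 Proof of the Ac-Axioms and Rules

Fix a state $v$. Axioms $[\,]_{\mathsf T}$, $[\,]\wedge$, and $[\cup]$, and rule G are immediate from Definitions 2 and 3. All others use Lemma 4.

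**Monotonicity and Mutual Assumptions.** Guards are monotone. So if every guard and the postcondition increase pointwise, then every contribution increases. The premises of Mon guarantee this, which proves Mon.

For K, let $\forall K$ hold in $v$. It has no free variables, so $K$ is valid by Lemma 3. Put $C\equiv C_1\wedge C_2$. Then $C\wedge A$ implies $A_1\wedge A_2$. Hence, in every state and for each $b$,

$$C\wedge(A_1\wedge A_2\to b)\quad\text{implies}\quad C\wedge(A\to b).$$

Again every guard increases, which proves K.

**Weakening.** Replacing $\psi$ by $C\wedge(A\to\psi)$ changes the contribution of $(\tau,w)$ to $(M(v,\tau)\circ g_{w\cdot\tau})(⟦\psi⟧(w\cdot\tau))$. This is the old contribution by Lemma 5(1) with $\sigma=\epsilon$. The outer conjunct $C$ in W is redundant, because the run $(\epsilon,\bot)$ contributes $g_v(1)=⟦C⟧v$.

**Communication Statements.** In $[\epsilon]$, all traces are empty by Lemma 1. The left side is therefore $\bigwedge_{(\epsilon,w)}g_v(⟦\psi⟧w)=g_v(⟦[\alpha]\psi⟧v)$, which is the right side.

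In $[!]_{AC}$, let $\rho$ be the event sent. The runs $(\epsilon,\bot)$, $(\rho,\bot)$, and $(\rho,v)$ contribute

$$g_v(1)\ \ge\ g_v(g_{v\cdot\rho}(1))\ \ge\ g_v\big(g_{v\cdot\rho}(⟦\psi⟧(v\cdot\rho))\big).$$

Their conjunction is the last value, which is the right side.

In $[ch?]$, we have $⟦ch(h)?x⟧v=\bigcup_a⟦ch(h)!x⟧v_x^a$ because $x\not\equiv\mu$. By well-formedness, $x$ is not free in $A$ or $C$, so $M(v,\tau)=M(v_x^a,\tau)$ by Lemma 3. Both sides thus conjoin the same contributions.

**Sequential Composition.** Axiom $[;]$ is the calculation

$$\begin{aligned}
⟦[\alpha]_{AC}[\beta]_{AC}\psi⟧v
&=\bigwedge_{(\tau,u)\in⟦\alpha⟧v}M(v,\tau)\Big(\bigwedge_{(\sigma,w)\in⟦\beta⟧u}M(u\cdot\tau,\sigma)\big(⟦\psi⟧(w\cdot\tau\sigma)\big)\Big)\\
&=\bigwedge_{(\tau,u)\in⟦\alpha⟧v}\ \bigwedge_{(\sigma,w)\in⟦\beta⟧u}M(v,\tau\sigma)\big(⟦\psi⟧(w\cdot\tau\sigma)\big)\\
&=⟦[\alpha;\beta]_{AC}\psi⟧v.
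\end{aligned}$$

The first step uses Lemma 4 twice and equation (2). The second moves the monitor into the conjunction and applies Lemma 5(1). The third uses equation (1) and Lemma 4.

**Repetition.** The programs $\alpha^*$ and $\alpha^0\cup(\alpha;\alpha^*)$ have the same runs. So $[^*]$ follows from $[\cup]$ and $[;]$.

For I, put $P_n\equiv[\alpha^n]_{AC}\psi$ and $Q_n\equiv[\alpha^n]_{\{A,\mathsf T\}}(\psi\to[\alpha]_{AC}\psi)$. The axiom says that all $P_n$ hold iff $P_0$ and all $Q_n$ hold. It therefore suffices to show $P_n\to(Q_n\leftrightarrow P_{n+1})$.

The programs $\alpha^{n+1}$ and $\alpha^n;\alpha$ have the same runs, so $[;]$ lets us replace $P_{n+1}$ by $[\alpha^n]_{AC}[\alpha]_{AC}\psi$. Fix a run $(\tau,w)$ of $\alpha^n$ and abbreviate the right side of (3) as $c\wedge(a\to b)$. Let $b$ and $b'$ be the values of $\psi$ and $[\alpha]_{AC}\psi$ in $w\cdot\tau$. The contributions of this run to $P_n$, $Q_n$, and $P_{n+1}$ are

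$$c\wedge(a\to b),\qquad a\to(b\to b'),\qquad c\wedge(a\to b').$$

If the first is $1$, then the other two both equal $a\to b'$.

**Parallel Composition.** Let $(\tau,w)\in⟦\alpha\parallel\beta⟧v$ with $w=w_\alpha\oplus w_\beta$. For $[\parallel]$, it suffices that this run contributes at least as much as the run $(\tau{\downarrow}\alpha,w_\alpha)$ of $\alpha$.

The projection drops only events on $\mathrm{CN}(\beta)\setminus\mathrm{CN}(\alpha)$. By noninterference, none of these is on a channel of $A$, $C$, or $\psi$. The two runs thus have the same monitor by Lemma 5(2). It remains to show

$$⟦\psi⟧(w_\alpha\cdot(\tau{\downarrow}\alpha))\le⟦\psi⟧(w\cdot\tau).$$

For $w=\bot$, the right side is $1$. Otherwise, $w$ and $w_\alpha$ agree on $\mathrm{BV}(\alpha)$ and on $\mu$. Elsewhere, $w=w_\beta$ and, by Lemma 2, $w_\alpha=v$, and these differ only on real variables in $\mathrm{BV}(\beta)$. By noninterference, $w$ and $w_\alpha$ therefore agree on $\mathrm{FV}(\psi)$, and Lemma 3 gives equality. ∎

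## 4 Related Work

The logic, its calculus, and Theorem 1 are due to Brieger, Mitsch, and Platzer [3]. The table compares the main steps of the two proofs.

| Step | Proof in [3] | This proof |
|---|---|---|
| $[;]$ | two directions, each split into (commit) and (post), with subcases | one calculation by idempotence |
| $[\parallel]$ | noninterference lemma, then both clauses | idempotence and one comparison of final states |
| K | strengthened induction on trace length | comparison of two guards |
| I | associativity lemma, and induction that splits runs and clauses | three truth values per run |
| Static semantics | bound effect lemma, and simultaneous induction on programs and formulas | replay, then induction on formulas alone |
| $\mathsf{dL}$ axioms | conservative extension and citation | direct proof |

The same authors later gave a uniform substitution calculus [4] and a relatively complete calculus [5]. They reorganize the axioms around modal principles, and the current version of [5] also drops the global time variable. Both keep commitment and postcondition as two promises and rely on coincidence properties. We know of no soundness proof for any version that uses the normal form of Lemma 4.

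Several ingredients are known. The pattern $C\wedge(A\to\cdot)$ occurs in the axioms W, $[\epsilon]$, and $[!]_{AC}$ of [3]. It is the weakest precondition of "assert $C$; assume $A$" in the refinement calculus [2], and Flanagan, Freund, and Qadeer [6] reduce assume-guarantee reasoning to sequential verification by instrumenting threads. That a commitment must outlast its assumption by one step is the principle of Misra and Chandy [7], developed further by Abadi and Lamport [1] and by Xu, Cau, and Collette [10]. The induction behind that principle survives here as monotonicity of function composition.

Lemmas 1 and 3 are statements from [3] that are reproved below. The arguments for Lemma 1 and for terms follow [3], which adapts channel-aware coincidence from Zwiers [11]. Must-bound variables come from Platzer [8]. What this paper adds is the derivation of the ac-calculus from Lemmas 4 and 5, and the use of replay for the static semantics.

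## 5 Conclusion

Along each run, an ac-box is a composition of monotone, idempotent Boolean functions. Monotonicity accounts for mutual assumptions. Idempotence accounts for sequential composition, weakening, and parallel composition. Since this leaves few case distinctions, the proof is a natural starting point for a mechanization, which remains future work.

## A Details of the Semantics

*Proof (Lemma 1).* Use induction on $\alpha$. That only channels of $\alpha$ occur is visible in each clause of Definition 2. The other two claims hold for atomic programs by definition, and they are preserved by unions.

For $\alpha;\beta$, the run $(\epsilon,\bot)$ comes from that of $\alpha$. A prefix of a trace of $\alpha;\beta$ is either a prefix of a trace of $\alpha$, or it is $\tau\sigma'$, where $(\tau,u)$ is a finished run of $\alpha$ and $\sigma'$ is a prefix of a trace of $\beta$ from $u$. The hypothesis for $\alpha$ or for $\beta$, respectively, gives the required run. Iterating this case covers each $\alpha^n$, and hence $\alpha^*$.

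For $\alpha\parallel\beta$, let $\tau'$ be $\epsilon$ or a prefix of one of its traces. Then $\tau'$ is chronological and uses only channels of $\alpha\parallel\beta$. By hypothesis, $(\tau'{\downarrow}\alpha,\bot)$ and $(\tau'{\downarrow}\beta,\bot)$ are runs of the components. They combine to $(\tau',\bot)$. ∎

## B Static Semantics

**Definition 5 (Static semantics).** For a term $e$, the set $\mathrm{FV}(e)$ contains its variables. Further, $\mathrm{CN}(h)=\Omega$ and $\mathrm{CN}(te{\downarrow}Y)=\mathrm{CN}(te)\cap Y$. For every other term or formula, $\mathrm{CN}$ is the union over its immediate subterms and subformulas, ignoring the program of a box. For a program, $\mathrm{CN}(\alpha)$ contains the channels that occur in it.

Atomic programs have $\mathrm{MBV}=\mathrm{BV}$ and the following sets.

| Program | FV | BV |
|---|---|---|
| $x:=\theta$ | $\mathrm{FV}(\theta)$ | $\{x\}$ |
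| $x:=*$ | $\emptyset$ | $\{x\}$ |
| $?\chi$ | $\mathrm{FV}(\chi)$ | $\emptyset$ |
| $x'=\theta\,\&\,\chi$ | $\{x,\mu\}\cup\mathrm{FV}(\theta)\cup\mathrm{FV}(\chi)$ | $\{x,\mu\}$ |
| $ch(h)!\theta$ | $\{h,\mu\}\cup\mathrm{FV}(\theta)$ | $\{h\}$ |
| $ch(h)?x$ | $\{h,\mu\}$ | $\{h,x\}$ |

For compound programs, each of the three sets is the union over the immediate subprograms, except that

$$\begin{aligned}
\mathrm{MBV}(\alpha\cup\beta)&=\mathrm{MBV}(\alpha)\cap\mathrm{MBV}(\beta),\qquad\mathrm{MBV}(\alpha^*)=\emptyset,\\
\mathrm{FV}(\alpha;\beta)&=\mathrm{FV}(\alpha)\cup(\mathrm{FV}(\beta)\setminus\mathrm{MBV}(\alpha)),\\
\mathrm{FV}(\alpha\parallel\beta)&=\mathrm{FV}(\alpha)\cup\mathrm{FV}(\beta)\cup(\{\mu\}\cap\mathrm{BV}(\alpha\parallel\beta)).
\end{aligned}$$

Free variables of formulas are as in first-order logic, with

$$\begin{aligned}\mathrm{FV}([\alpha]\psi)&=\mathrm{FV}(\alpha)\cup(\mathrm{FV}(\psi)\setminus\mathrm{MBV}(\alpha)),\\ \mathrm{FV}([\alpha]_{AC}\psi)&=\mathrm{FV}([\alpha]\psi)\cup\mathrm{FV}(A)\cup\mathrm{FV}(C).\end{aligned}$$

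The property "if $z$ is bound, then $z$ is free" passes from subprograms to compound programs, because $\mathrm{MBV}\subseteq\mathrm{BV}$. Hence

$$\mathrm{BV}(\alpha)\cap V_{\mathcal T}\subseteq\mathrm{FV}(\alpha).\tag{4}$$

For the same reason, the last term in $\mathrm{FV}(\alpha\parallel\beta)$, which is the third repair in Remark 1, adds nothing if only differential equations bind $\mu$.

*Proof (Lemma 2).* Use induction on $\alpha$. Write $\delta\delta'$ for $\delta$ overwritten by $\delta'$, which is $\bot$ if either is.

*Atomic programs.* For a run $(\tau,w)$, let $\delta$ be the restriction of $w$ to $\mathrm{BV}(\alpha)\cap V_{\mathbb R}$, or $\bot$ if $w=\bot$. The polynomials, tests, initial values, and timestamps in Definition 2 read only real variables in $\mathrm{FV}(\alpha)$. So the same choices are available from $\tilde v$.

*Choice.* Take the update of the chosen branch.

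*Sequential composition.* Split the run by (1), and let $\delta$ be the update of its $\alpha$-part. If $\delta=\bot$, it serves for the whole run. Otherwise, let $\delta'$ be the update of the $\beta$-part from $v\delta$. The states $v\delta$ and $\tilde v\delta$ agree on the real variables in $\mathrm{FV}(\beta)$, since those in $\mathrm{MBV}(\alpha)$ are set by $\delta$ and the others are in $\mathrm{FV}(\alpha;\beta)$. So both parts replay, and $\delta\delta'$ has both properties.

*Repetition.* The previous cases cover each $\alpha^n$. Its free and bound variables are among those of $\alpha^*$, and $\mathrm{MBV}(\alpha^*)=\emptyset$.

*Parallel composition.* Replay both component runs with their updates $\delta_\alpha,\delta_\beta$, and take $\delta=\delta_\alpha\delta_\beta$. The conditions on the trace are unaffected, which settles the case $\delta=\bot$. Otherwise, the final times still agree: either neither update sets $\mu$, or $\mu\in\mathrm{FV}(\alpha\parallel\beta)$ and so $\tilde v(\mu)=v(\mu)$. The real bound variables of the components overlap at most in $\mu$, on which the final states agree. Hence $u\delta_\alpha\oplus u\delta_\beta=u\delta$ for both $u=v$ and $u=\tilde v$. Item 1 holds because the domains unite. ∎

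*Proof (Lemma 3).* Projection distributes over concatenation. A trace term $te$ thus denotes a concatenation of some of its items $\langle ch,\theta_1,\theta_2\rangle$ and of pieces $h{\downarrow}Z$ with $h\in\mathrm{FV}(te)$ and $Z\subseteq\mathrm{CN}(te)$. Each of these has the same value in $v$ and $\tilde v$. The claim follows for all other terms by induction.

For formulas, use induction with $X$ arbitrary. Atoms and connectives are immediate. Quantifiers use $v_z^d\approx_{X\cup\{z\},Y}\tilde v_z^d$.

For a box or ac-box of $\alpha$, we have $\mathrm{FV}(\alpha)\subseteq X$. Lemma 2 matches each run $(\tau,v\delta)$ from $v$ with the run $(\tau,\tilde v\delta)$ from $\tilde v$, and conversely. For each prefix $\tau'$ of $\tau$, we have $v\cdot\tau'\approx_{X,Y}\tilde v\cdot\tau'$, so $A$ and $C$ take the same values along matched runs. If $\delta\neq\bot$, then

$$v\delta\cdot\tau\ \approx_{X\cup\mathrm{MBV}(\alpha),\,Y}\ \tilde v\delta\cdot\tau,$$

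because $\delta$ sets the real variables in $\mathrm{MBV}(\alpha)$, and the trace variables in $\mathrm{MBV}(\alpha)$ are in $X$ by (4). Since $\mathrm{FV}(\psi)\subseteq X\cup\mathrm{MBV}(\alpha)$, the postcondition takes the same value as well. ∎

## C Details of the Calculus

It remains to prove the six dynamic axioms. We first spell out admissible substitution, following [8].

The body of $\forall z\,\varphi$ is in the *scope* of $z$. The scope of the variables $\mathrm{BV}(\alpha)$ comprises the postcondition of a box or ac-box of $\alpha$, the program $\beta$ in $\alpha;\beta$, and the inside of $\alpha$ if it is a loop or differential equation.

In $[:=]$, the formulas $\psi(x)$ and $\psi(\theta)$ arise from a formula $\psi(y)$ by replacing a fresh placeholder $y$ that is never bound. The instance is *admissible* if $x\notin\mathrm{FV}(\psi(y))$ and no occurrence of $y$ is in the scope of $x$ or of a variable of $\theta$. Vectors are read componentwise.

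**Lemma 6 (Replacement).** *Suppose that $\psi(y)$ never binds $y$, and that no occurrence of $y$ is in the scope of a variable of $\theta$. If $v(y)=⟦\theta⟧v$, then $⟦\psi(y)⟧v=⟦\psi(\theta)⟧v$.*

*Proof.* We show by induction that, in states where $y=\theta$, the replacement preserves the value or the set of runs of every subexpression. It changes neither the bound variables nor the channels of a program.

Each semantic clause evaluates an immediate subexpression only in states that differ from the current one on trace variables and on variables in whose scope it lies. For sequential composition, loops, and boxes, this is Lemma 2(1). Otherwise, it holds by definition. If the subexpression contains $y$, then the equation $y=\theta$ therefore persists and the induction hypothesis applies. If it does not, it is unchanged. ∎

*Proof (Theorem 1, dynamic axioms).* Axioms $[{:}*]$ and $[?]$ restate Definition 2. The two programs in $[\mu]$ have the same runs.

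*Assignment.* Let $a=⟦\theta⟧v$ and $u=v_y^a$. Alternating Lemmas 3 and 6 gives

$$⟦\psi(\theta)⟧v=⟦\psi(\theta)⟧u=⟦\psi(y)⟧u=⟦\psi(y)⟧u_x^a=⟦\psi(x)⟧u_x^a=⟦\psi(x)⟧v_x^a.$$

The last value is $⟦[x:=\theta]\psi(x)⟧v$.

*Solution.* An initial value problem with a locally Lipschitz right-hand side has at most one solution on any interval $[0,r]$ [9], and polynomials are locally Lipschitz. Since $\mu\in x$, the final states of $x'=\theta(x)$ from $v$ are thus exactly the states $v_x^a$ with $a=⟦s(t)⟧v_t^r$ and $r\ge0$. The right side of $[']$ evaluates $\psi$ in the same states, except for the value of the fresh variable $t$. Lemma 3 concludes.

*Send.* Let $\pi$ exchange the names $h$ and $h_0$ in expressions, states, and recorded traces. No semantic clause singles out a trace variable, so $⟦\pi\varphi⟧u=⟦\varphi⟧(\pi u)$ for all $\varphi$ and $u$. Since $h_0$ is fresh, $\psi(h_0)$ is $\pi\psi(h)$. It makes no difference if the renaming skips a subformula $\forall h\,\varphi$: neither name is free in it, so it is equivalent to its image by Lemma 3.

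Let $\rho=\langle h,ch,⟦\theta⟧v,v(\mu)\rangle$ and $d=(v\cdot\rho)(h)$. The left side of $[!]$ is the value of $\psi(h)$ in $v\cdot\rho$. The right side is the value of $\pi\psi(h)$ in $v_{h_0}^d$, which is that of $\psi(h)$ in $\pi(v_{h_0}^d)$. The states $v\cdot\rho$ and $\pi(v_{h_0}^d)$ differ at most on $h_0$, so Lemma 3 concludes. ∎
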